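\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\vol}{\textup{vol}}
\newcommand{\curl}{\textup{curl}\,}
\newcommand{\pr}{\textup{pr}}
\newcommand{\var}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\vt}{\vartheta}

\title[Kaluza-Klein stabilization of force-free fields]{Kaluza-Klein stabilization of force-free magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

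\begin{abstract}
The Kaluza-Klein method of controlled Hamiltonians is applied to the inverse problem for the variational principle of Woltjer and Arnold: which curl eigenfields on a closed three-manifold minimize energy at fixed helicity for some Riemannian metric? We give a necessary and sufficient condition for an eigenfield to become the unique minimizer, up to scale, and determine the best possible spectral gap. The condition involves only the first integrals of the field, and it holds for every ergodic eigenfield.

As an application, every contact structure on every closed three-manifold is shown to be defined by such a minimizer, with an arbitrarily large spectral gap. This includes all overtwisted structures on the three-sphere. The resulting magnetic fields are nonlinearly stable equilibria of ideal magnetohydrodynamics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Magnetic equilibria and minimization problem}
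Let $(M,g)$ be a closed connected oriented Riemannian three-manifold, filled with a perfectly conducting ideal fluid. The magnetic field $B$ is frozen into the fluid, so the flux form $\eta=i_B\vol_g$ changes in time only by diffeomorphisms. If $\eta=dA$ is exact, the helicity $\Hel(\eta)=\int_M A\wedge dA$ is therefore conserved. It bounds the magnetic energy $E_g(\eta)=\int_M\eta\wedge *\eta$ from below:
\[
\tag{\ref{e:arnold}}
 \lam_1(g)\,\Hel(\eta)\le E_g(\eta),
\]
where $\lam_1(g)$ is the smallest positive eigenvalue of the curl operator $*d$ on one-forms (\cite{W58,A74}). Equality holds exactly for $\eta=d\alpha$ with $*d\alpha=\lam_1(g)\alpha$. We call such a form $\alpha\neq0$ \emph{principal}, and we call it a \emph{ground state} if, in addition, $\lam_1(g)$ is simple. Principal fields minimize the energy among all fields of the same topology, and they are the end states in Taylor's theory of plasma relaxation \cite{T74}. See \cite{AK98,KMS22} for background on topological hydrodynamics.

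A nowhere vanishing eigenform with non-zero eigenvalue is a contact form. Conversely, every contact form is an eigenform for some metric (\cite{CH85,EG00}). The question is what is gained by knowing that the eigenvalue is the first one:
\begin{quote}
\emph{Which contact structures, and which individual eigenforms, are ground states for some Riemannian metric?}
\end{quote}

This problem goes back to Etnyre and Ghrist \cite{EG00}, who asked whether energy minimizers have to be tight. Ghrist and Komendarczyk \cite{GK06} showed that they do not, by constructing circle invariant overtwisted minimizers on products of a circle and a surface. Peralta-Salas and Slobodeanu \cite{PS21} analyzed when the Reeb field of a Sasakian manifold is a minimizer, and how this changes under $\mathcal{D}$-homothetic deformations. Both works rely on a continuous symmetry. To our knowledge there has been no criterion for fields without symmetry, and it was not known whether an overtwisted minimizer exists on $S^3$, or whether some contact structure is excluded. This paper answers both parts of the question above.

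\subsection{Kaluza-Klein modification of the energy}
The idea is taken from Hochgerner's work \cite{H19} on charged ideal fluids, which extends the method of controlled Hamiltonians of \cite{BKMS92,BMS97}. One keeps the Poisson structure, and with it all Casimir functions. The energy is altered by a Kaluza-Klein construction until the given equilibrium passes the energy-Casimir test of \cite{HMRW85}. In the shear flow example of \cite{H19} the outcome is a rescaling of the metric in the direction of the streamlines.

We perform such a rescaling along the lines of an arbitrary three-dimensional field $B_e$, the Casimir being helicity. These lines need not be the fibers of a bundle, and $B_e$ may have zeros. There is nevertheless a smooth family of metrics $g_\gamma$, $\gamma\ge0$, such that
\[
\tag{\ref{e:Egamma}}
 E_{g_\gamma}(i_B\vol_g)=\int_M\Big(|B|^2+\gamma\,|B\times B_e|^2\Big)\,\vol_g .
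\]
An eigenform dual to $B_e$ remains an eigenform for every $\gamma$. As $\gamma\to\infty$, its only competitors are the fields $FB_e$, where $F$ is a measurable first integral of $B_e$.

\subsection{The criterion}
Let $\alpha$ be an eigenform with positive eigenvalue, and scale the metric so that this eigenvalue is $1$. The energy of $F\,d\alpha$ is then $\int F^2\alpha\wedge d\alpha$, whatever the metric is. This leads to the numbers
\[
\tag{\ref{e:kappa}}
 \kappa^{\pm}(\alpha)=\max\Big\{\pm\Hel(F\,d\alpha):\ F\,d\alpha\in\B^0,\ \int_MF^2\alpha\wedge d\alpha\le1\Big\},
\]
where $\B^0$ consists of the square integrable exact two-forms $\eta$ with $\int\alpha\wedge\eta=0$. Theorem~\ref{thm:crit} states that
\begin{quote}
\emph{$\alpha$ is a ground state for some metric if, and only if, $\kappa^+(\alpha)<1$.}
\end{quote}
It also identifies $-1/\kappa^-(\alpha)$ and $1/\kappa^+(\alpha)$ as the optimal bounds for the rest of the non-zero spectrum.

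Both alternatives occur. Ergodic eigenfields, for instance all contact Anosov flows, have $\kappa^\pm=0$ (Corollary~\ref{cor:erg}). On the other hand, a contact form which twists far enough in a torus invariant layer is not principal for any metric (Proposition~\ref{prop:twist}). This applies to the rotationally symmetric Lutz twists on $S^3$, and to tight forms on $T^3$.

\subsection{Ground states in every contact structure}
The obstruction just mentioned concerns contact forms. For contact structures there is none. Theorem~\ref{thm:contact} shows:
\begin{quote}
\emph{For every closed connected co-oriented contact three-manifold $(M,\xi)$ and every $L>1$ there are a form $\alpha$ with $\ker\alpha=\xi$ and a metric such that $*d\alpha=\alpha$, and such that $1$ is simple and is the only non-zero eigenvalue of curl in $[-L,L]$.}
\end{quote}
Moreover, any compactly supported area preserving map of the disc can be prescribed as a return map of the field lines. The proof uses an open book decomposition to concentrate the magnetic flux in a single tube, where the field is that of a Kaluza-Klein circle bundle.

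\begin{remark}[Scope]
The metric is part of the solution, and nothing is claimed about a metric fixed in advance, such as the round one. The criterion concerns minimization at fixed helicity. A field which fails it may still minimize energy in the smaller class of its images under volume preserving diffeomorphisms. If $\kappa^+(\alpha)=1$, then $\alpha$ is never a ground state, but we do not decide whether it can be principal with a multiple eigenvalue.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:bundle} treats circle bundles, where the modification is the classical Kaluza-Klein one. It contains a vanishing lemma for helicity which is needed again at the end.

Section~\ref{sec:KK} defines the modification along a general field and proves the criterion, Theorem~\ref{thm:crit}.

Section~\ref{sec:stab} derives nonlinear stability, and interprets the modification as a feedback control on a fixed manifold.

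Section~\ref{sec:again} evaluates the criterion for circle bundles and for ergodic fields. Section~\ref{sec:twist} gives examples where it fails.

Section~\ref{sec:contact} contains the construction for an arbitrary contact structure, Theorem~\ref{thm:contact}. The two appendices state the facts on helicity and on open books that are used.

\section{The example of a circle bundle}\label{sec:bundle}
Throughout, $\B$ is the space of square integrable exact two-forms on $M$. Helicity and energy are quadratic forms on $\B$, and the same letters denote the associated bilinear forms. See Section~\ref{app:hel}.

\subsection{Shrinking the fibers}
Let $\pr:M\to S$ be a principal circle bundle over a closed connected surface. Suppose $\alpha$ is a connection form with $d\alpha=\pr^*\Omega$, where $\Omega$ is the area form of a metric $g_S$. For $\eps>0$ consider the Kaluza-Klein metric
\begin{equation}\label{e:KKbundle}
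 g^{\eps}=\eps^2\,\alpha\otimes\alpha+\eps\,\pr^*g_S .
\end{equation}
Then $*d\alpha=\alpha$ for all $\eps$. A two-form can be written as $\eta=F\,d\alpha+\alpha\wedge\omega$ with a horizontal one-form $\omega$, and
\[
 E_{g^\eps}(\eta)=\int_M\Big(F^2+\eps^{-1}|\omega|^2_{g_S}\Big)\,\alpha\wedge d\alpha .
\]
Thus small $\eps$ penalizes the components of a magnetic field across the fibers, while the energy of a field along the fibers is unchanged. That such a collapse produces an eigenvalue which is small relative to the base is well known (\cite{CC90}).

\subsection{Helicity of vertical fields}
A field along the fibers has no helicity if its total flux is zero. We need a local version of this fact.

\begin{lemma}\label{lem:vertical}
Let $U\subset M$ be open and let $\pr:U\to S$ be a circle bundle over a connected oriented surface without boundary. Let $\bar\eta$ be a square integrable two-form on $S$ with compact support and $\int_S\bar\eta=0$. Then $\pr^*\bar\eta$, extended by zero, lies in $\B$, and $\Hel(\pr^*\bar\eta)=0$.
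\end{lemma}

\begin{proof}
If $\bar\eta$ is smooth, then $\bar\eta=db$ for a smooth compactly supported one-form $b$ on $S$. Hence $\pr^*b$ is a primitive of $\pr^*\bar\eta$ on $M$, and $\Hel(\pr^*\bar\eta)=\int\pr^*(b\wedge db)=0$ because $S$ is two-dimensional. In general, approximate $\bar\eta$ in $L^2$ by smooth forms of integral zero supported in a fixed compact set. The claim follows since $\B$ is closed and $\Hel$ is continuous.
\end{proof}

\section{Kaluza-Klein modification along a magnetic field}\label{sec:KK}

\subsection{Adapted metrics}
A \emph{Beltrami form} is a smooth one-form $\alpha\neq0$ such that $*d\alpha=\alpha$ for some metric $g$. Such a metric is called \emph{adapted} to $\alpha$. Replacing $g$ by $c^2g$ divides the eigenvalues of curl by $c$. Hence every eigenform with positive eigenvalue is a Beltrami form, and negative eigenvalues are covered by reversing the orientation. Since $\alpha\wedge d\alpha\ge0$, any metric for which a Beltrami form is an eigenform is a constant multiple of an adapted one.

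If $\alpha$ is a contact form with $\alpha\wedge d\alpha>0$, then
\begin{equation}\label{e:CH}
 g=\alpha\otimes\alpha+d\alpha(\,\cdot\,,J\,\cdot\,)
\end{equation}
is adapted and $|\alpha|_g=1$. Here $J$ is a complex structure on $\ker\alpha$ compatible with $d\alpha$, extended by zero on the Reeb field (\cite{CH85}).

For every adapted metric and every $\eta\in\B$,
\begin{equation}\label{e:orth}
 E_g(d\alpha,\eta)=\int_M\alpha\wedge\eta=\Hel(d\alpha,\eta).
\end{equation}
Therefore
\[
 \B^0:=\Big\{\eta\in\B:\int_M\alpha\wedge\eta=0\Big\}
\]
is the orthogonal complement of $d\alpha$ with respect to $\Hel$, and also with respect to all adapted metrics at once. Put
\begin{equation}\label{e:kappag}
 \kappa_g^\pm:=\max\big\{\pm\Hel(\eta):\ \eta\in\B^0,\ E_g(\eta)\le1\big\}.
\end{equation}
Remove one copy of the eigenvalue $1$ from the non-zero spectrum of curl. By Lemma~\ref{lem:hodge}(3), the smallest positive eigenvalue that remains is $1/\kappa_g^+$, and the largest negative one is $-1/\kappa_g^-$. In particular,
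\begin{equation}\label{e:gs}
 \alpha\text{ is principal}\iff\kappa_g^+\le1,
 \qquad
 \alpha\text{ is a ground state}\iff\kappa_g^+<1.
\end{equation}

If $F$ is a measurable function and $\eta=F\,d\alpha$, then $*\eta=F\alpha$, so that
\begin{equation}\label{e:EF}
 E_g(F\,d\alpha)=\int_MF^2\,\alpha\wedge d\alpha
\end{equation}
for every adapted metric. We define
\begin{equation}\label{e:kappa}
 \kappa^{\pm}(\alpha):=\max\Big\{\pm\Hel(F\,d\alpha):\ F\,d\alpha\in\B^0,\ \int_MF^2\alpha\wedge d\alpha\le1\Big\}.
\end{equation}
These numbers are non-negative, and no metric enters their definition.

All maxima in this section are attained. Indeed, they are taken over unit balls of closed subspaces of $\B$, and $\Hel$ is weakly continuous by Lemma~\ref{lem:hodge}(2). For \eqref{e:kappa}, closedness follows from the description of the subspace in the proof of Lemma~\ref{lem:limit}, together with Lemma~\ref{lem:hodge}(4).

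\subsection{The modified metric}
Let $g$ be any metric and $B_e$ a smooth divergence free vector field. Let $b$ be the dual one-form and $\beta=i_{B_e}\vol_g$. For $\gamma\ge0$ define
\begin{equation}\label{e:ggamma}
 g_\gamma:=\frac{1}{w}\,g-\frac{\gamma}{w^2}\,b\otimes b,
 \qquad
 w:=1+\gamma|B_e|^2 .
\end{equation}
Norms and cross products of vector fields always refer to $g$.

\begin{lemma}\label{lem:metric}
The tensor $g_\gamma$ is a smooth Riemannian metric. Its Hodge operator maps $i_B\vol_g$ to the one-form which is $g$-dual to $B+\gamma B_e\times(B\times B_e)$. In particular $*_\gamma\beta=b$, and
\begin{equation}\label{e:Egamma}
 E_{g_\gamma}(i_B\vol_g)=\int_M\Big(|B|^2+\gamma\,|B\times B_e|^2\Big)\,\vol_g .
\end{equation}
\end{lemma}

\begin{proof}
Smoothness is clear from \eqref{e:ggamma}, and $g_\gamma=g$ at the zeros of $B_e$. At any other point choose a positive $g$-orthonormal coframe $(e^1,e^2,e^3)$ with $e^1=b/|B_e|$. Then
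\[
 g_\gamma=w^{-2}\,e^1\otimes e^1+w^{-1}(e^2\otimes e^2+e^3\otimes e^3).
\]
This is positive definite, and
\[
 *_\gamma(e^2\wedge e^3)=e^1,\qquad
 *_\gamma(e^3\wedge e^1)=w\,e^2,\qquad
 *_\gamma(e^1\wedge e^2)=w\,e^3 .
\]
So the component of $B$ along $B_e$ is kept, and the orthogonal component is multiplied by $w$. This is the stated formula.
\end{proof}

For a circle bundle, with $g=g^1$ and $b=\alpha$, this reproduces \eqref{e:KKbundle} with $\eps=1/(1+\gamma)$. On a Sasakian manifold it is, up to a constant factor, the $\mathcal{D}$-homothetic deformation studied in \cite{PS21}.

\subsection{The limit $\gamma\to\infty$}
The next lemma is an instance of monotone convergence of quadratic forms (\cite{S78}). Because helicity is compact relative to energy, it needs no information on the dynamics of $B_e$.

\begin{lemma}\label{lem:limit}
Assume $B_e\neq0$ almost everywhere, and let $\mathcal{C}\subset\B$ be a closed subspace. As $\gamma\to\infty$, the numbers
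\[
 m_\gamma^\pm:=\max\big\{\pm\Hel(\eta):\ \eta\in\mathcal{C},\ E_{g_\gamma}(\eta)\le1\big\}
\]
decrease to
\[
 m_\infty^\pm:=\max\big\{\pm\Hel(F\beta):\ F\beta\in\mathcal{C},\ E_g(F\beta)\le1\big\}.
\]
\end{lemma}

\begin{proof}
Since $B_e\ne0$ almost everywhere, the forms $F\beta\in\mathcal{C}$ make up the kernel of the bounded operator $i_B\vol_g\mapsto B\times B_e$ on $\mathcal{C}$. By \eqref{e:Egamma}, $E_{g_\gamma}$ is non-decreasing in $\gamma$ and equals $E_g$ on this kernel. Hence $m_\gamma^\pm$ is non-increasing and $m_\gamma^\pm\ge m_\infty^\pm$.

Fix a sign and let $\eta_\gamma=i_{B_\gamma}\vol_g$ be a maximizer for $m_\gamma^\pm$. Then
\[
 E_g(\eta_\gamma)\le1,\qquad \|B_\gamma\times B_e\|_{L^2}^2\le1/\gamma .
\]
Along a sequence $\gamma\to\infty$ the forms $\eta_\gamma$ converge weakly to some $\eta\in\mathcal{C}$. This limit lies in the kernel above, and $E_g(\eta)\le1$. By weak continuity of helicity, $\lim m_\gamma^\pm=\pm\Hel(\eta)\le m_\infty^\pm$.
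\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:crit}
Let $\alpha$ be a Beltrami form, possibly with zeros. Let $g$ be an adapted metric, and define $g_\gamma$ by \eqref{e:ggamma} with $b=\alpha$. Then every $g_\gamma$ is adapted, and
\begin{equation}\label{e:inf}
 \inf_{\hat g\ \textup{adapted}}\kappa_{\hat g}^\pm
 =\lim_{\gamma\to\infty}\kappa_{g_\gamma}^\pm
 =\kappa^\pm(\alpha).
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}[\upshape (1)]
\item $\alpha$ is a ground state for some metric.
\item $\alpha$ is a ground state for $g_\gamma$ for all sufficiently large $\gamma$.
\item $\kappa^+(\alpha)<1$.
\item $\Hel(F\,d\alpha)<\int_MF^2\alpha\wedge d\alpha$ for every non-zero $F\,d\alpha\in\B^0$.
\end{enumerate}
If $\kappa^+(\alpha)>1$, then $\alpha$ is not principal for any metric.
\end{theorem}

\begin{proof}
Here $\beta=*\alpha=d\alpha$, so Lemma~\ref{lem:metric} gives $*_\gamma d\alpha=\alpha$. By \eqref{e:EF}, every form admissible in \eqref{e:kappa} is admissible in \eqref{e:kappag}, for each adapted metric $\hat g$. Hence $\kappa_{\hat g}^\pm\ge\kappa^\pm(\alpha)$.

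The zero set of $\alpha$ has measure zero by Lemma~\ref{lem:hodge}(4). So Lemma~\ref{lem:limit} applies with $\mathcal{C}=\B^0$ and yields $\kappa_{g_\gamma}^\pm\to\kappa^\pm(\alpha)$. This proves \eqref{e:inf}.

The equivalence of (1), (2) and (3), and the last assertion, follow from \eqref{e:inf} and \eqref{e:gs}. Conditions (3) and (4) are equivalent because the maximum in \eqref{e:kappa} is attained.
\end{proof}

\begin{remark}[Dynamical meaning]\label{rem:integrals}
If $F\beta\in\B$, then $d(F\beta)=0$. In a flow box of $B_e$ this says that the distributional derivative of $F$ along $B_e$ vanishes. Hence $F$ is, almost everywhere, a first integral of $B_e$. In Arnold's interpretation of helicity \cite{A74}, $\Hel(F\beta)$ is the mean asymptotic linking number of two field lines, weighted by the values of $F$ on both. Condition (4) says that redistributing the flux among the field lines always lowers the ratio of linking to energy.
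\end{remark}

\section{Stabilization}\label{sec:stab}
Let $g$ be adapted to $\alpha$ and let $B_e$ be the dual vector field, so that $\curl B_e=B_e$. On the fixed manifold $(M,g)$ consider the system
\begin{align}
 \dot u+\nabla_uu&=-\nabla p+(\curl B+j)\times B,\qquad \textup{div}\,u=0,\label{e:mhd1}\\
 \dot B&=\curl(u\times B),\label{e:mhd2}\\
 j&=\gamma\,\curl\big(B_e\times(B\times B_e)\big).\label{e:mhd3}
\end{align}
For $\gamma=0$ these are the equations of ideal magnetohydrodynamics. For every $\gamma$ the state $(u,B)=(0,B_e)$ is an equilibrium. We consider smooth solutions for which $\eta=i_B\vol_g$ is exact, a property preserved by \eqref{e:mhd2}. The following is the usual energy-Casimir argument (\cite{A74,HMRW85}).

\begin{proposition}\label{prop:stab}
Assume that $\alpha$ is a ground state for $g_\gamma$. Then there are $C,\eps_0>0$ with the following property. If $\eps:=\|u(0)\|_{L^2}+\|B(0)-B_e\|_{L^2}\le\eps_0$, then
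\[
 \|u(t)\|_{L^2}+\|B(t)-B_e\|_{L^2}\le C\eps
\]
for as long as the solution of \eqref{e:mhd1}-\eqref{e:mhd3} exists.
\end{proposition}

\begin{proof}
Put $h=B+\gamma B_e\times(B\times B_e)$, so that $\curl h=\curl B+j$. By Lemma~\ref{lem:metric},
\[
 \frac12\frac{d}{dt}\Big(\|u\|_{L^2}^2+E_{g_\gamma}(\eta)\Big)
 =\int_M\Big(\langle u,\curl h\times B\rangle+\langle\curl h,u\times B\rangle\Big)\,\vol_g=0 .
\]
Helicity is conserved because $\eta$ is transported by the flow of $u$. Write $\eta=a\,d\alpha+\eta^0$ with $a\in\R$ and $\eta^0\in\B^0$. By \eqref{e:orth} the conserved quantity $\|u\|_{L^2}^2+E_{g_\gamma}(\eta)-\Hel(\eta)$ equals
\[
 \|u\|_{L^2}^2+E_{g_\gamma}(\eta^0)-\Hel(\eta^0)
 \ \ge\ \|u\|_{L^2}^2+(1-\kappa_{g_\gamma}^+)E_{g_\gamma}(\eta^0).
\]
Initially it is $O(\eps^2)$, and $\kappa_{g_\gamma}^+<1$. So $u$ and $\eta^0$ stay $O(\eps)$ in $L^2$. Finally, $a^2\Hel(d\alpha)=\Hel(\eta)-\Hel(\eta^0)$ shows that $a(t)^2=a(0)^2+O(\eps^2)$. Since $a(t)$ is continuous and $a(0)=1+O(\eps)$, it follows that $a(t)=1+O(\eps)$.
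\end{proof}

\begin{remark}[Two readings of the modification]
Suppose $\kappa^+(\alpha)<1$ and $\gamma$ is large. Applied on $(M,g_\gamma)$ with zero gain, the proposition says that the field dual to $\alpha$ is a stable equilibrium of the uncontrolled equations. Applied on $(M,g)$, it says that the local linear feedback \eqref{e:mhd3} stabilizes $B_e$ in the original geometry. In the second reading the closed loop has the Poisson bracket of ideal magnetohydrodynamics and a modified Hamiltonian, as in \cite{H19}.
\end{remark}

\section{Circle bundles and ergodic fields in the context of Theorem~\ref{thm:crit}}\label{sec:again}
Let $\alpha$ be the connection form of Section~\ref{sec:bundle} and $F\,d\alpha\in\B^0$. By Remark~\ref{rem:integrals}, $F$ is pulled back from a function $\bar F$ on $S$. The condition $\int F\alpha\wedge d\alpha=0$ means $\int_S\bar F\Omega=0$. Lemma~\ref{lem:vertical} now gives $\kappa^\pm(\alpha)=0$. So $\alpha$ is a ground state once the fibers are short enough, in agreement with \cite{PS21}.

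The same conclusion holds at the opposite end of the dynamical range.

\begin{corollary}\label{cor:erg}
Let $g$ be adapted to $\alpha$, and assume that the flow of the dual field $B_e$ is ergodic with respect to $\vol_g$. Then $\kappa^\pm(\alpha)=0$. Hence $\alpha$ is a ground state for $g_\gamma$ for large $\gamma$, and all other non-zero eigenvalues of curl tend to infinity in absolute value.
\end{corollary}

\begin{proof}
If $F\,d\alpha\in\B^0$, then $F$ is constant by Remark~\ref{rem:integrals}. It is zero because $\int F\alpha\wedge d\alpha=0$.
\end{proof}

This applies to all contact Anosov flows, since they are ergodic. Without the assumption that the field is an eigenfield, one still obtains that \eqref{e:arnold} cannot be improved.

\begin{corollary}\label{cor:sharp}
Let $B_e$ be a smooth ergodic divergence free field on $(M,g)$ such that $\beta=i_{B_e}\vol_g$ is exact and $\Hel(\beta)>0$. Then
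\[
 \lim_{\gamma\to\infty}\frac{\lam_1(g_\gamma)\,\Hel(\beta)}{E_{g_\gamma}(\beta)}=1 .
\]
Consequently, for each $\eps>0$ there is a metric in which no orientation preserving diffeomorphism lowers the energy of $\beta$ by more than the fraction $\eps$.
\end{corollary}

\begin{proof}
Ergodicity implies that $B_e\neq0$ almost everywhere, and that $F\beta\in\B$ only for constant $F$. Lemma~\ref{lem:limit} with $\mathcal{C}=\B$ therefore gives $1/\lam_1(g_\gamma)=m_\gamma^+\to\Hel(\beta)/E_g(\beta)$. Also $E_{g_\gamma}(\beta)=E_g(\beta)$. The last claim follows from \eqref{e:arnold} and the invariance of helicity.
\end{proof}

\section{Twisted layers}\label{sec:twist}
Let $\alpha$ be a contact form on $M$ with $\alpha\wedge d\alpha>0$. A \emph{twisted layer} is an open subset $(\R/\Z)^2\times I$ of $M$, with coordinates $(x,y,\vt)$ and $I$ an open interval, on which
\[
 \alpha=\rho(\vt)\,(\cos\vt\,dx+\sin\vt\,dy),\qquad\rho>0 .
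\]
The orientation of the layer is then given by $dx\wedge d\vt\wedge dy$.

\begin{proposition}\label{prop:twist}
Assume that there is a twisted layer with $|I|>2\pi$, or one with $|I|>\pi$ whose tori separate $M$. Then $\kappa^+(\alpha)>1$, so $\alpha$ is not principal for any metric.
\end{proposition}

\begin{proof}
Let $e=\cos\vt\,dx+\sin\vt\,dy$ and $n=\sin\vt\,dx-\cos\vt\,dy$. For $k\in C_c^\infty(I)$ put $c=k\,n+k'e$, extended by zero to $M$. Then
\begin{equation}\label{e:c}
 dc=(k+k'')\,d\vt\wedge e,\qquad
 \int_Mc\wedge dc=\int_I\big(k^2-(k')^2\big)\,d\vt .
\end{equation}
Let $F(\vt)$ be a primitive of $(k+k'')/\rho$, so that $dc=dF\wedge\alpha$ on the layer. If the tori separate $M$, then $F$ extends to a smooth function on $M$ which is locally constant outside the layer. In general this is true under the single linear condition $\int_I(k+k'')\rho^{-1}d\vt=0$.

The quadratic form on the right of \eqref{e:c} is positive definite on a one-dimensional subspace of $C_c^\infty(I)$ if $|I|>\pi$, and on a two-dimensional one if $|I|>2\pi$. This follows by approximating the first two Dirichlet eigenfunctions of $I$, which we may take to be bounded. In both cases we can thus choose $k$ such that $F$ extends and $\int c\wedge dc>0$.

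Now $\eta:=F\,d\alpha=d(F\alpha-c)$ is exact. Since $dc\wedge\alpha=0$, Stokes' theorem gives
\[
 \int_Mc\wedge\eta=\int_Mdc\wedge F\alpha-\int_Mc\wedge dc=-\int_Mc\wedge dc .
\]
Hence
\[
 \Hel(\eta)=\int_M(F\alpha-c)\wedge\eta=\int_MF^2\alpha\wedge d\alpha+\int_Mc\wedge dc>\int_MF^2\alpha\wedge d\alpha .
\]
By \eqref{e:orth} and \eqref{e:EF}, subtracting a constant from $F$ does not change the difference of the two sides. We may therefore arrange that $\eta\in\B^0$, and $\kappa^+(\alpha)>1$ follows.
\end{proof}

For example, the tight forms $\cos(mz)\,dx+\sin(mz)\,dy$ on $T^3$ with $m\ge2$ are never principal. The same holds for the rotationally symmetric forms on $S^3$ obtained by a Lutz twist along a Hopf fiber, since their planes turn by at least $3\pi/2$ between the two core circles. So the most familiar overtwisted forms on $S^3$ are of no use for our problem, whatever metric is chosen.

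\section{Ground states in every contact structure}\label{sec:contact}

\subsection{The open book}
Let $\xi$ be a co-oriented contact structure on $M$ which induces the given orientation. Choose a supporting open book with connected binding $K$, as in Section~\ref{app:ob}. Thus $K$ has a tubular neighborhood
\[
 N=\{(\var,z)\in\R/\Z\times\mathbb{C}:\ |z|^2\le2\},\qquad z=\sqrt{s}\,e^{2\pi i\theta},
\]
the angle $\theta$ extends to a fibration $M\setminus K\to\R/\Z$, and $d\var\wedge ds\wedge d\theta$ is a positive volume form on $N$. Let $N_1=\{s\le1\}$. We fix a smooth one-form $\sigma$ on $M$ such that
\begin{equation}\label{e:sigma}
 \sigma=(3-s)\,d\var\ \text{ on }N_1,
 \qquad
 d\theta\wedge d\sigma>0\ \text{ on }M\setminus K .
\end{equation}
We also fix a background metric with volume form $\vol$. It is used only for the $L^2$ norms in the next two subsections.

\subsection{Concentration of the flux}
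Let $a:[0,\infty)\to[0,1]$ be smooth and non-decreasing, with $a(s)=s$ near $0$ and $a(s)=1$ for $s\ge1$. With $\chi:=\theta-\var$, define
\[
 \alpha_0:=
 \begin{cases}
 d\var+a(s)\,d\chi&\text{on }N_1,\\
 d\theta&\text{on }M\setminus N_1,
 \end{cases}
 \qquad\qquad
 \alpha_\delta:=\alpha_0+\delta\sigma .
\]
These forms are smooth on $M$, because $s\,d\theta$ is smooth on the disc. We regard $a'$ as a function on $M$ which vanishes outside $N_1$. Then
\begin{equation}\label{e:dalpha}
 d\alpha_\delta=a'\,ds\wedge d\chi+\delta\,d\sigma .
\end{equation}
A direct calculation gives
\[
 \alpha_\delta\wedge d\alpha_\delta=
 \begin{cases}
 \big(a'+\delta((3-s)a'+a)\big)\,d\var\wedge ds\wedge d\theta&\text{on }N_1,\\
 \delta\,d\theta\wedge d\sigma+\delta^2\sigma\wedge d\sigma&\text{on }M\setminus N_1 .
 \end{cases}
\]
The function $(3-s)a'+a$ is positive on $[0,1]$. Hence there is $c_0>0$ such that, for all small $\delta>0$,
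\begin{equation}\label{e:volbound}
 \alpha_\delta\wedge d\alpha_\delta\ge c_0\,(a'+\delta)\,\vol .
\end{equation}
In particular $\alpha_\delta$ is a contact form. It is positive on $\del_{}$-free tangent vector $\partial_\var$ along $K$. Further, $d\theta\wedge d\alpha_\delta$ equals $(a'+\delta)\,d\var\wedge ds\wedge d\theta$ on $N_1\setminus K$ and $\delta\,d\theta\wedge d\sigma$ elsewhere, so it is positive on $M\setminus K$. By Section~\ref{app:ob}, $\ker\alpha_\delta$ is isotopic to $\xi$.

\subsection{The condition of Theorem~\ref{thm:crit}}

\begin{lemma}\label{lem:kappa0}
$\kappa^\pm(\alpha_\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Fix a sign, and let $\eta_\delta=F_\delta\,d\alpha_\delta$ be a maximizer in \eqref{e:kappa} for $\alpha_\delta$. It suffices to show that every sequence $\delta\to0$ has a subsequence along which $\Hel(\eta_\delta)\to0$.

By \eqref{e:volbound} we have $\int F_\delta^2(a'+\delta)\,\vol\le1/c_0$. Therefore $h_\delta:=a'F_\delta$ is bounded in $L^2$, and $\|\delta F_\delta\|_{L^2}^2\le\delta/c_0$. By \eqref{e:dalpha},
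\[
 \eta_\delta=h_\delta\,ds\wedge d\chi+\delta F_\delta\,d\sigma ,
\]
where the last term tends to zero in $L^2$. Along a subsequence, $h_\delta$ converges weakly to a function $h$ supported in $N_1$. Then $\eta_\delta$ converges weakly to
\[
 \eta=h\,ds\wedge d\chi\in\B ,
\]
and $\Hel(\eta_\delta)\to\Hel(\eta)$. Since $\alpha_\delta\to\alpha_0$ uniformly,
\begin{equation}\label{e:meanzero}
 0=\lim\int_M\alpha_\delta\wedge\eta_\delta=\int_M\alpha_0\wedge\eta=\int_{N_1}h\,d\var\wedge ds\wedge d\chi .
\end{equation}

Consider the map $\pr(\var,z)=\zeta:=ze^{-2\pi i\var}$. It makes the interior of $N$ a trivial circle bundle over the disc $S=\{|\zeta|^2<2\}$. We have $\zeta=\sqrt s\,e^{2\pi i\chi}$, so $ds\wedge d\chi=\pr^*\Omega$ for a smooth area form $\Omega$ on $S$. In the coordinates $(\var,\zeta)$ the equation $d\eta=0$ says that $h$ does not depend on $\var$. Thus $\eta=\pr^*(h\Omega)$, where $h\Omega$ has compact support in $S$. Its integral is zero by \eqref{e:meanzero}. Lemma~\ref{lem:vertical} gives $\Hel(\eta)=0$.
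\end{proof}

\subsection{Stability in a prescribed contact structure}

\begin{theorem}\label{thm:contact}
Let $(M,\xi)$ be a closed connected co-oriented contact three-manifold, let $L>1$, and let $\psi$ be a compactly supported area preserving diffeomorphism of the open disc. Then there are a contact form $\alpha$ with $\ker\alpha=\xi$ and a smooth Riemannian metric $g$ such that the following are true.
\begin{enumerate}[\upshape (1)]
\item $*d\alpha=\alpha$ and $|\alpha|_g$ is constant.
\item The eigenvalue $1$ is simple, and it is the only non-zero eigenvalue of curl in $[-L,L]$. In particular, $\alpha$ is a ground state.
\item The field dual to $\alpha$ is a nonlinearly stable equilibrium of ideal magnetohydrodynamics on $(M,g)$, in the sense of Proposition~\ref{prop:stab}.
\item There is an embedded disc, transverse to this field, on which the first return map is smoothly conjugate to $\psi$.
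\end{enumerate}
\end{theorem}

\begin{proof}
We first choose $\sigma$. By Section~\ref{app:ob} we may start with a form satisfying \eqref{e:sigma} and equal to $(3-s)\,d\var$ on all of $N$. Choose a small round disc $D$ in the annulus $\{(\var,s):1<s<2\}$, and transfer $\psi$ to $D$ by a similarity. The group of compactly supported area preserving diffeomorphisms of a disc is connected (\cite{MS17}). So $\psi$ is the time one map of a Hamiltonian $f(\theta,\var,s)$ which is compactly supported in $(0,1)\times D$, with respect to the area form $d\var\wedge ds$.

Replace $\sigma$ by $\sigma+f\,d\theta$. This does not affect \eqref{e:sigma}. On the tube $\R/\Z\times D$ we now have
\[
 d\alpha_\delta=\delta\,(d\var\wedge ds+df\wedge d\theta).
\]
The kernel of this form is spanned by $\partial_\theta+X_f$, where $X_f$ is the Hamiltonian vector field of $f$. Hence the Reeb field of $\alpha_\delta$ has return map $\psi$ on $\{0\}\times D$, for every small $\delta$.

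By Lemma~\ref{lem:kappa0} we can fix $\delta$ such that $\kappa^\pm(\alpha_\delta)<1/L$. Take the adapted metric \eqref{e:CH} for $\alpha_\delta$, and let $g_\gamma$ be its modification \eqref{e:ggamma}. By Theorem~\ref{thm:crit} we can fix $\gamma$ such that $\kappa_{g_\gamma}^\pm<1/L$. This gives (2) for the pair $(\alpha_\delta,g_\gamma)$.

Since $w=1+\gamma$ is constant, so is the length of $\alpha_\delta$, and its dual field is a constant multiple of the Reeb field. This gives (1) and (4). Statement (3) is Proposition~\ref{prop:stab} on $(M,g_\gamma)$ with zero gain. Finally, pull back $\alpha_\delta$ and $g_\gamma$ by a diffeomorphism which carries $\xi$ to $\ker\alpha_\delta$.
\end{proof}

\begin{corollary}
Every overtwisted contact structure on $S^3$ is defined by a ground state. On every closed connected oriented three-manifold, each homotopy class of nowhere vanishing vector fields contains the dual field of an overtwisted ground state.
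\end{corollary}

\begin{proof}
The first statement is a special case of the theorem. The second follows because every homotopy class of co-oriented plane fields contains a positive overtwisted contact structure (\cite{E89,Ge08}).
\end{proof}

\begin{remark}
The realization of disc maps as return maps of Reeb flows is known; see \cite{CMPP21}, where it is combined with a map that simulates a universal Turing machine. The new point in (4) is that it is compatible with (2) and (3). With that choice of $\psi$, the field lines of a stable ground state can simulate a universal Turing machine.
\end{remark}

\section{Appendix: helicity and the spectrum of curl}\label{app:hel}
Let $\B$ be the $L^2$ closure of the smooth exact two-forms on $M$. As a topological vector space it does not depend on the metric. By Hodge theory, each $\eta\in\B$ has a unique co-exact primitive $A_\eta$ in the Sobolev space $H^1$, and $\eta\mapsto A_\eta$ is bounded. Define
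\[
 \Hel(\eta,\eta')=\int_MA_\eta\wedge\eta',\qquad E_g(\eta,\eta')=\int_M\eta\wedge*\eta' .
\]

\begin{lemma}\label{lem:hodge}
The following are true.
\begin{enumerate}[\upshape (1)]
\item $\Hel$ is symmetric and continuous. It does not depend on the primitive or on the metric, and it is invariant under orientation preserving diffeomorphisms.
\item If $\eta_i\to\eta$ weakly in $\B$, then $\Hel(\eta_i)\to\Hel(\eta)$.
\item $\B$ has an $E_g$-orthonormal basis $(d\alpha_i)$ with $*d\alpha_i=\lam_i\alpha_i$, $\lam_i\neq0$ and $|\lam_i|\to\infty$. In this basis $\Hel$ is diagonal with entries $1/\lam_i$. In particular,
\begin{equation}\label{e:arnold}
 \lam_1(g)\,\Hel(\eta)\le E_g(\eta).
\end{equation}
\item The zero set of a Beltrami form has measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Stokes' theorem. By Rellich's theorem $A_{\eta_i}\to A_\eta$ strongly in $L^2$, which gives (2). The operator $\eta\mapsto*A_\eta$ on $\B$ is compact, symmetric and injective, and it represents $\Hel$ with respect to $E_g$. Thus (3) is the spectral theorem; see also \cite[Ch.~III]{AK98}.

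For (4), note that $d\alpha=*\alpha$ and $d{*\alpha}=0$. By the unique continuation theorem of \cite{AKS62}, a non-zero solution of this system on a connected manifold cannot vanish to infinite order at a point. A smooth form does vanish to infinite order at every Lebesgue density point of its zero set, since otherwise its leading Taylor term would keep it non-zero on an open cone near that point. So there are no density points.
\end{proof}

\section{Appendix: open books}\label{app:ob}
We use two results of Giroux \cite{Gi02}; see \cite{Et06} for proofs.
\begin{itemize}
\item Every positive co-oriented contact structure $\xi$ on a closed connected oriented three-manifold is supported by an open book $(K,\theta)$. After positive stabilizations, the binding $K$ may be taken connected.
\item If $\alpha$ is any positive contact form which is positive on the oriented binding and satisfies $d\theta\wedge d\alpha>0$ on $M\setminus K$, then $\ker\alpha$ is isotopic to $\xi$.
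\end{itemize}
The coordinates on the tube $N$ in Section~\ref{sec:contact} are chosen such that $\partial_\var$ orients $K$ as the boundary of the pages, and such that the monodromy is the identity on the collar $\{s\le2\}$ of a page.

The form $\sigma$ is that of Thurston and Winkelnkemper \cite{TW75}; see also \cite[Section~4.4]{Ge08}. Extend $d\var\wedge ds$ from the collar to an area form on the page of total area $3$. It has a primitive which equals $(3-s)\,d\var$ on the collar, because this form has boundary integral $3$. The one-forms on the page which agree with $(3-s)\,d\var$ on the collar, and whose differential is a positive area form, make up a convex set. This set is preserved by the monodromy. A partition of unity in $\theta$ therefore yields a form $\sigma$ on $M$ with $\sigma=(3-s)\,d\var$ on $N$ and $d\theta\wedge d\sigma>0$ on $M\setminus K$.

\begin{thebibliography}{99}

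\bibitem{A74}
V.I. Arnold,
\emph{The asymptotic Hopf invariant and its applications} (1974),
English translation in Selecta Math. Soviet. \textbf{5} (1986), 327--345.

\bibitem{AK98}
V.I. Arnold, B. Khesin,
\emph{Topological Methods in Hydrodynamics}, Springer 1998.

\bibitem{AKS62}
N. Aronszajn, A. Krzywicki, J. Szarski,
\emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds},
Ark. Mat. \textbf{4} (1962), 417--453.

\bibitem{BKMS92}
A.M. Bloch, P.S. Krishnaprasad, J.E. Marsden, G. S\'anchez de Alvarez,
\emph{Stabilization of rigid body dynamics by internal and external torques},
Automatica \textbf{28} (1992), 745--756.

\bibitem{BMS97}
A.M. Bloch, J.E. Marsden, G. S\'anchez de Alvarez,
\emph{Feedback stabilization of relative equilibria for mechanical systems with symmetry},
in: Current and Future Directions in Applied Mathematics, Birkh\"auser 1997.

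\bibitem{CMPP21}
R. Cardona, E. Miranda, D. Peralta-Salas, F. Presas,
\emph{Constructing Turing complete Euler flows in dimension 3},
Proc. Natl. Acad. Sci. USA \textbf{118} (2021).

\bibitem{CH85}
S.S. Chern, R.S. Hamilton,
\emph{On Riemannian metrics adapted to three-dimensional contact manifolds},
Lecture Notes in Math. \textbf{1111}, Springer 1985.

\bibitem{CC90}
B. Colbois, G. Courtois,
\emph{A note on the first nonzero eigenvalue of the Laplacian acting on $p$-forms},
Manuscripta Math. \textbf{68} (1990), 143--160.

\bibitem{E89}
Y. Eliashberg,
\emph{Classification of overtwisted contact structures on 3-manifolds},
Invent. Math. \textbf{98} (1989), 623--637.

\bibitem{Et06}
J. Etnyre,
\emph{Lectures on open book decompositions and contact structures},
Clay Math. Proc. \textbf{5} (2006), 103--141.

\bibitem{EG00}
J. Etnyre, R. Ghrist,
\emph{Contact topology and hydrodynamics I: Beltrami fields and the Seifert conjecture},
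Nonlinearity \textbf{13} (2000), 441--458.

\bibitem{Ge08}
H. Geiges,
\emph{An Introduction to Contact Topology}, Cambridge University Press 2008.

\bibitem{GK06}
R. Ghrist, R. Komendarczyk,
\emph{Overtwisted energy-minimizing curl eigenfields},
Nonlinearity \textbf{19} (2006), 41--51.

\bibitem{Gi02}
E. Giroux,
\emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures},
Proc. ICM Beijing 2002, Vol.~II, 405--414.

\bibitem{H19}
S. Hochgerner,
\emph{Feedback control of charged ideal fluids}, arXiv preprint, May 2019.

\bibitem{HMRW85}
D. Holm, J. Marsden, T. Ratiu, A. Weinstein,
\emph{Nonlinear stability of fluid and plasma equilibria},
Physics Reports \textbf{123} (1985), 1--116.

\bibitem{KMS22}
B. Khesin, G. Misio{\l}ek, A. Shnirelman,
\emph{Geometric hydrodynamics in open problems}, arXiv:2205.01143.

\bibitem{MS17}
D. McDuff, D. Salamon,
\emph{Introduction to Symplectic Topology}, 3rd ed., Oxford University Press 2017.

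\bibitem{PS21}
D. Peralta-Salas, R. Slobodeanu,
\emph{Energy minimizing Beltrami fields on Sasakian 3-manifolds},
Int. Math. Res. Not. (2021).

\bibitem{S78}
B. Simon,
\emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems},
J. Funct. Anal. \textbf{28} (1978), 377--385.

\bibitem{T74}
J.B. Taylor,
\emph{Relaxation of toroidal plasma and generation of reverse magnetic fields},
Phys. Rev. Lett. \textbf{33} (1974), 1139--1141.

\bibitem{TW75}
W.P. Thurston, H.E. Winkelnkemper,
\emph{On the existence of contact forms},
Proc. Amer. Math. Soc. \textbf{52} (1975), 345--347.

\bibitem{W58}
L. Woltjer,
\emph{A theorem on force-free magnetic fields},
Proc. Natl. Acad. Sci. USA \textbf{44} (1958), 489--491.

\end{thebibliography}
\end{document}
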